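\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\G}{\Gamma}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\dto}{\dashrightarrow}

\begin{document}

\title[Elliptic modular surfaces and semi-conjugacies]{Semi-conjugacies to the plane for dynamical systems on elliptic modular surfaces}
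\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\geq7$, an operator on line arrangements acts on the realization space $\cR_n$ of a matroid built from the regular $n$-gon. K\"uhne and Roulleau proved that for $n=7,8$ this dynamical system is semi-conjugated to the plane. We show that for every $n$ it is semi-conjugated to one explicit quartic map. We classify all semi-conjugacies and compute, for every $n$, the smallest degree of a semi-conjugacy to the plane. That degree is $2$ exactly for $n=7,8,9,10,12$, and in these cases we construct plane models in which both the branch curve and the self-map have the smallest degree.
\end{abstract}

\maketitle

\section{Introduction}

The sides of a regular $n$-gon and its axes of symmetry form an arrangement of $2n$ lines. Forgetting that the axes are concurrent, one gets a matroid $M_n$, whose realizations up to projective equivalence are parametrized by a moduli space $\cR_n$. A realization is a union $\cC_0\cup\cC_1$ of two labeled arrangements of $n$ lines, and generically $\cC_1=\Lambda(\cC_0)$ for one of the operators $\Lambda$ of \cite{Ro}. Throughout, $n\geq7$.

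K\"uhne and Roulleau \cite{KR1} proved that $\cC_0\cup\cC_1\mapsto\cC_1\cup\Lambda(\cC_1)$ defines a rational self-map $\lambda$ of $\cR_n$. They also proved that $\cR_n$ is birational to the elliptic modular surface $\Xi_1(n)$ over $X_1(n)$, and that $\lambda$ becomes the multiplication by $-2$. The map $\lambda$ depends on how the new lines are labeled. We call the labeling of \cite{KR1} \emph{standard}, and we allow all its affine modifications. Those for which $\lambda$ preserves a multiple of the marked torsion section are called \emph{split} (Definition~\ref{def:split}); all the labelings used in \cite{KR1,KR2} are split.

A \emph{semi-conjugacy} from $(\cR_n,\lambda)$ to a dynamical system $(Y,F)$ is a dominant, generically finite rational map $\pi:\cR_n\dto Y$ with $\pi\circ\lambda=F\circ\pi$. The main theorem of \cite{KR2} gives, for $n=7,8$, a semi-conjugacy to the plane which is a double cover branched along a sextic. The plane maps obtained there have degrees $6$ and $10$, and the authors report that they did not find a semi-conjugacy for $n=9$. Here and below, the degree of a self-map $F$ of $\PP^2$ is the degree of the coprime forms defining it, while $\deg\pi$ is the number of points in a general fiber.

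Our purpose is to treat every $n$, with optimal degrees. Let
\[
F_0(u:v:w)=\bigl(4uC:4vC:(w^2-uv)^2-8uv^2w\bigr),\qquad C=w^3+uvw+uv^2 .
\]

\begin{thm}\label{thm:A}
\begin{enumerate}[a)]
\item For every $n\geq7$ and every labeling, $(\cR_n,\lambda)$ is semi-conjugated to $(\PP^2,F_0)$. It is never semi-conjugated to a plane map of degree less than $4$, nor to a morphism of $\PP^2$.
\item Take the standard labeling and let $n$ vary. Up to birational conjugation, only finitely many plane maps occur as targets of a semi-conjugacy, and $F_0$ is the only one that occurs for all $n$.
\end{enumerate}
\end{thm}

Our main result determines how small $\deg\pi$ can be. Let $J(n)=n^2\prod_{p\mid n}(1-p^{-2})$ be the index of $\G_1(n)$ in $\SL_2(\ZZ)$. Let $r(n)$ be the largest $r_M$, for $M$ a divisor of $n$ appearing in the table
\begin{equation}\label{eq:table}
\begin{array}{c|cccccccccccccc}
M&1&2&3&4&5&6&7&8&9&10&12&13&16&25\\ \hline
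r_M&1&3&8&12&24&24&24&24&36&36&48&42&48&60
\end{array}
\end{equation}

\begin{thm}\label{thm:B}
For every $n\geq7$ and every split labeling, the smallest degree of a semi-conjugacy from $(\cR_n,\lambda)$ to the plane is
\[
\delta(n)=J(n)/r(n).
\]
For the other labelings, $\delta(n)$ is a lower bound.
\end{thm}

The first values are
\[
\begin{array}{c|cccccccccccccc}
n&7&8&9&10&11&12&13&14&15&16&17&18&19&20\\ \hline
\delta(n)&2&2&2&2&120&2&4&6&8&4&288&6&360&8
\end{array}
\]
The constraint comes from the dynamics: the surface $\cR_{11}$ is birational to a double cover of $X_1(11)\times\PP^1$, so it has a map of degree $4$ to the plane, whereas $\delta(11)=120$.

\begin{thm}\label{thm:C}
\begin{enumerate}[a)]
\item The system $(\cR_n,\lambda)$ is semi-conjugated to the plane by a double cover if and only if $n\in\{7,8,9,10,12\}$ and the labeling is split.
\item For these $n$ and the standard labeling, there is such a double cover, onto $(\PP^2,F)$, with the following degrees:
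\[
\begin{array}{c|ccccc}
n&7&8&9&10&12\\ \hline
\text{branch curve}&6&6&8&8&10\\
F&6&6&6&8&8
\end{array}
\]
No double plane birational to $\cR_n$ has a branch curve of smaller degree, and no birational conjugate of $F$ has smaller degree. For $n\neq8$, the target of any semi-conjugacy of degree $2$ to the plane is a birational conjugate of $F$.
\end{enumerate}
\end{thm}

The map $F_0$ is the classical duplication formula in suitable coordinates, that is, a family of Latt\`es maps; such families are familiar in the dynamics of skew products, see e.g.\ \cite{NZ}. The substance of the theorems is in the lower bounds. They rest on Theorem~\ref{thm:modular}, which says that every semi-conjugacy from $(\cR_n,\lambda)$ comes from an inclusion of arithmetic groups. This is a two-dimensional analogue of Milnor's description of the finite quotients of affine maps \cite{Mi}.

The paper is organized as follows. Section~\ref{sec:notations} fixes the labelings and the uniformization, and states what we use from the classification of genus zero congruence subgroups by Cummins and Pauli \cite{CP}. In Section~\ref{sec:semi} we prove Theorem~\ref{thm:A}a) and classify the semi-conjugacies. Section~\ref{sec:degree} contains the proofs of Theorems~\ref{thm:B} and \ref{thm:A}b). Section~\ref{sec:double} is devoted to double covers, and includes explicit equations for $n=9$. There we use the order of the resultant under changes of coordinates, studied by Rumely \cite{Ru}, and the known fact that a Latt\`es map of a Tate curve acts on a segment of valuations as a tent map \cite{FR,JW}.

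\section{Notations and definitions}\label{sec:notations}

All varieties are defined over $\CC$.

\subsection{The matroid $M_n$ and the labelings}

The atoms of $M_n$ are $\ell_k,\ell'_k$ for $k\in\ZZ/n\ZZ$, and its non-bases are the triples $\{\ell_i,\ell_j,\ell'_k\}$ with $i\neq j$ and $i+j+k=0$. Let $X\subset\Xi_1(n)$ be the union of the smooth fibers. It parametrizes the triples $(E,t,q)$, where $E$ is an elliptic curve, $t\in E$ has order $n$, and $q\in E$.

Embed $E$ as a plane cubic with a flex at the origin. For general $p\in E$, the lines $\ell_k$ and $\ell'_k$ dual to the points $p+kt$ and $-2p+kt$ realize $M_n$. By \cite[Theorem 2]{KR1}, the class of this realization depends only on $(E,t,q)$ with $q=3p$, the resulting map $X\dto\cR_n$ is birational, and $\Lambda$ acts by $(E,t,q)\mapsto(E,t,-2q)$. We use this map to identify $\cR_n$ birationally with $X$.

A \emph{labeling} is a pair $(a,b)\in(\ZZ/n\ZZ)^*\times\ZZ/n\ZZ$: it prescribes that the $k$-th line of $\Lambda(\ell_1,\dots,\ell_n)$ is $\ell'_{ak+b}$. That line is dual to $(-2p+bt)+k(at)$, so the associated self-map is
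\begin{equation}\label{eq:lambda}
\lambda(E,t,q)=(E,\,at,\,-2q+3bt).
\end{equation}

\begin{defn}\label{def:split}
The labeling $(a,b)$ is \emph{split} if $3b=(a+2)c$ for some $c\in\ZZ/n\ZZ$.
\end{defn}

This means that $\lambda$ preserves the section $q=ct$. The substitution $q\mapsto q-ct$ then conjugates $\lambda$ to the map with labeling $(a,0)$. The standard labeling is $(1,0)$. The labelings of \cite{KR2} are $(-2,0)$ for $n=7$ and $(1,-2)$ for $n=8$; the latter gives a map conjugate to the standard one.

\subsection{Uniformization}\label{subsec:unif}

Let $\UU=\HH\times\CC$, with coordinates $(\tau,z)$, and write $z=\xi_1-\tau\xi_2$ with $\xi\in\RR^2$ a column vector. The countable group $\GG=\GL_2^+(\QQ)\ltimes\QQ^2$ acts faithfully on $\UU$ by
\[
(A,\eta)\cdot(\tau,\xi)=(A\tau,\,A\xi+\eta).
\]
The action is holomorphic, since $A=(A_{ij})$ sends $z$ to $(\det A)z/(A_{21}\tau+A_{22})$. A point $(\tau,z)$ defines the curve $E=\CC/(\ZZ+\tau\ZZ)$ with the points $t=1/n$ and $q=z$. In this way
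\[
X=G_n\backslash\UU,\qquad G_n=\G_1(n)\ltimes\ZZ^2 .
\]
Let $e_1$ be the first basis vector of $\ZZ^2$, and choose $\gamma\in\G_0(n)$ with $a\gamma e_1\equiv e_1\bmod n$. Then $\lambda$ is induced by the element
\[
\tilde\lambda:\xi\mapsto\gamma\bigl(-2\xi+\tfrac{3b}{n}e_1\bigr)
\]
of $\GG$. For the standard labeling we take $\tilde\lambda=-2$.

Suppose that two points of $\UU$ define $(E,t,q)$ and $(E',t',q')$, and that $kq'=\varphi(q)$ for an isogeny $\varphi:E\to E'$ and an integer $k\geq1$. Then the two points are in the same $\GG$-orbit. Indeed, if $A$ is the matrix of $\varphi/k$ in the coordinates $\xi,\xi'$, then $\det A>0$, $\tau'=A\tau$ and $\xi'-A\xi\in\QQ^2$.

If a subgroup $G$ of $\SL_2(\QQ)\ltimes\QQ^2$ contains some $\G(k)\ltimes k\ZZ^2$ with finite index, then $Y_G=G\backslash\UU$ is a normal quasi-projective surface. For two such groups, an element $g\in\GG$ with $gGg^{-1}\subset G'$ induces an algebraic morphism $Y_G\to Y_{G'}$; see \cite[Section 2]{Pi}.

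\subsection{Congruence subgroups of genus zero}

The following facts are read off the genus zero table of \cite{CP}.

\begin{thm}[Cummins--Pauli]\label{thm:CP}
Only finitely many congruence subgroups of $\SL_2(\ZZ)$ containing $-1$ have genus zero. If such a group has level $N$ and index $i$, then:
\begin{enumerate}[(i)]
\item the prime factors of $N$ are at most $13$, and if $11\mid N$ then $N=i=11$;
\item either $i\leq48$, or $(N,i)$ is one of $(5,60)$, $(25,60)$, $(48,72)$.
\end{enumerate}
\end{thm}

\section{The semi-conjugacies of $(\cR_n,\lambda)$}\label{sec:semi}

\subsection{The system $(\cR_n,\lambda)$ is semi-conjugated to a quartic map}

\begin{proof}[Proof of Theorem~\ref{thm:A}a)]
For $E:y^2=x^3+\alpha x+\beta$ with $\alpha\beta\neq0$ and $q=(x,y)$, put
\[
\pi_0(E,q)=(u:v:w),\qquad u=\alpha^2/\beta,\quad v=\beta/\alpha,\quad w=x .
\]
Then $\alpha=uv$ and $\beta=uv^2$. A change of equation $(\alpha,\beta,x)\mapsto(c^4\alpha,c^6\beta,c^2x)$ multiplies $u,v,w$ by $c^2$. Hence $\pi_0$ is a birational map from the moduli space of pairs $(E,q)$ to $\PP^2$. The duplication formula
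\[
x(-2q)=\frac{(x^2-\alpha)^2-8\beta x}{4(x^3+\alpha x+\beta)}
\]
reads $\pi_0(E,-2q)=F_0(\pi_0(E,q))$. By \eqref{eq:lambda}, the map $(E,t,q)\mapsto\pi_0(E,nq)$ is therefore a semi-conjugacy to $(\PP^2,F_0)$, for any labeling.

Now let $\pi$ be any semi-conjugacy to a system $(\PP^2,F)$. On a general elliptic fiber, $\pi$ extends to a morphism, which pulls back $\mathcal O(1)$ to a bundle of some degree $e>0$. The corresponding degree is $4e$ for $\pi\circ\lambda$, and at most $e\deg F$ for $F\circ\pi$. Thus $\deg F\geq4$. Finally, $F$ has the same topological degree as $\lambda$, namely $4$. If $F$ were a morphism, it would have degree $2$.
\end{proof}

\subsection{Every semi-conjugacy is modular}

\begin{thm}\label{thm:modular}
Fix any labeling, and let $\pi$ be a semi-conjugacy from $(X,\lambda)$ to a system $(Y,F)$. There is a group $G$ with
\begin{equation}\label{eq:G}
G_n\subset G\subset\SL_2(\QQ)\ltimes\QQ^2,\qquad[G:G_n]<\infty,\qquad\tilde\lambda G\tilde\lambda^{-1}\subset G,
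\end{equation}
and a birational map $Y\dto Y_G$ which identifies $\pi$ with the projection $X\to Y_G$. One has $\deg\pi=[G:G_n]$. Conversely, for every $G$ satisfying \eqref{eq:G}, the projection is a semi-conjugacy to the self-map of $Y_G$ induced by $\tilde\lambda$.
\end{thm}

\begin{proof}
The converse follows from Subsection~\ref{subsec:unif}. For the direct statement, we first construct $G$ and check the last condition of \eqref{eq:G} at the end.

Some iterate of $\lambda$ is the identity on $X_1(n)$. It maps the finite set of sections $q=ct$ to itself, so a further iterate preserves one of them. The translation by this section comes from an element of $\GG$ normalizing $G_n$. After composing $\pi$ with it, we may assume that
\[
\pi\circ[m]=F^h\circ\pi,\qquad m=(-2)^h,\quad h\geq1 .
\]

Choose dense open sets $X_0\subset X$ and $Y_0\subset Y$ such that $\pi:X_0\to Y_0$ is finite \'etale. Let $\mathcal Z$ be the set of closed irreducible surfaces in $X\times X$ which dominate both factors and on which $\pi\circ\mathrm{pr}_1=\pi\circ\mathrm{pr}_2$. These are the closures of the components of $X_0\times_{Y_0}X_0$, so $\mathcal Z$ is finite. The multiplication by $m$ on both factors is a finite morphism, still denoted by $[m]$, and it maps $\mathcal Z$ to itself. For $Z\in\mathcal Z$, there are thus $k\geq0$ and $l\geq1$ such that $Z'=[m^k]Z$ satisfies $[m^l]Z'=Z'$.

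Consider the intersection of $Z'$ with a product $E\times E'$ of two fibers. It has dimension at most $1$, because $Z'$ dominates $X$. The map $[m^l]$ sends it onto itself, and so permutes its irreducible components. Each component is therefore stable under $[m']$ for some power $m'$ of $m$, with $|m'|\geq2$. If the component is a point, it is a torsion point. If it is a curve, its normalization has an endomorphism of infinite order, hence has genus at most $1$. The curve is then a translate $c+E''$ of an elliptic subgroup of $E\times E'$. Since $(m'-1)c\in E''$, we can take $c$ to be torsion.

Let $(E,t,q)$ and $(E',t',q')$ be points of $X_0$ with the same image in $Y_0$, such that $q$ and $q'$ are not torsion. By the above, a nonzero multiple of $(q,q')$ lies in an elliptic subgroup $E''$ of $E\times E'$. Both projections of $E''$ are nonzero, so they are isogenies. Hence a positive multiple of $q'$ is the image of $q$ under an isogeny. By Subsection~\ref{subsec:unif}, any lifts of our two points to $\UU$ are in the same $\GG$-orbit. This applies to all fibers of $X_0\to Y_0$ outside countably many curves.

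Let $\Pi:\UU\dto Y$ be the lift of $\pi$, and put
\[
G=\{g\in\GG:\ \Pi\circ g=\Pi\}\supset G_n .
\]
For $g\notin G$, the equality $\Pi(g\omega)=\Pi(\omega)$ holds only for $\omega$ in a set of measure zero. The group $\GG$ is countable. So for almost every $\omega\in\UU$, the stabilizer of $\omega$ in $\GG$ is trivial, and the fiber of $X_0\to Y_0$ over $\Pi(\omega)$ is exactly the image of the orbit $G\omega$. This gives $[G:G_n]=\deg\pi$. The determinant $G\to\QQ_{>0}$ has finite image, so it is trivial. The maps $\pi$ and $X\to Y_G$ have the same fibers almost everywhere, so they differ by a birational map.

We return to the original map $\pi$. For $g\in G$, one has $\Pi\tilde\lambda g=F\Pi g=F\Pi=\Pi\tilde\lambda$. Hence $\tilde\lambda g\tilde\lambda^{-1}\in G$.
\end{proof}

\section{The smallest degree of a semi-conjugacy to the plane}\label{sec:degree}

\subsection{The invariants of the group $G$}

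Let $G$ satisfy \eqref{eq:G}. Its translations form a lattice $L\supset\ZZ^2$, and its linear parts form a group $\G$ with $\G_1(n)\subset\G\subset\SL(L)$. Note that $\G$ need not lie in $\SL_2(\ZZ)$. We put
\[
d=[L:\ZZ^2],\qquad i=[\SL(L):\G].
\]
An oriented basis of $L$ identifies $\SL(L)$ with $\SL_2(\ZZ)$.

For a prime $p$, let $L_p=L\otimes\ZZ_p$ and $K_p=\{A\in\SL_2(\ZZ_p):Ae_1\equiv e_1\bmod n\}$. By strong approximation, $\G_1(n)=\SL_2(\QQ)\cap\prod K_p$ is dense in $\prod K_p$. Thus $K_p\subset\SL(L_p)$, and $\G$ is a congruence subgroup of $\SL(L)$. Its closure $\hat\G$ in $\prod\SL(L_p)$ has index $i$ and contains $\prod K_p$. Conjugation by $\GL_2(\QQ_p)$ preserves the Haar measure of $\SL_2(\QQ_p)$, so
\begin{equation}\label{eq:local}
[\SL(L_p):K_p]=J(p^{v_p(n)}).
\end{equation}
It follows that
\begin{equation}\label{eq:deg}
[G:G_n]=d\,[\G:\G_1(n)]=J(n)\,d/i .
\end{equation}
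Let $N$ be the level of $\pm\G$ in $\SL(L)$. Then $p\nmid N$ if and only if $\pm\hat\G$ contains the factor $\SL(L_p)$. Let $n_0$ be the largest divisor of $n$ all of whose prime factors divide $2N$.

\begin{lem}\label{lem:inv}
\begin{enumerate}[a)]
\item Every prime factor of $N$ divides $n$, and $i\leq J(n_0)$.
\item If $Y_G$ is rational, then $\G$ has genus zero. If moreover $-1\notin\G$, then $i\leq24$.
\end{enumerate}
\end{lem}

\begin{proof}
a) If $p\nmid n$, then $K_p=\SL(L_p)$ by \eqref{eq:local}, so $p\nmid N$. For $p$ odd, $\SL(L_p)$ is generated by unipotent subgroups isomorphic to $\ZZ_p$, so it has no subgroup of index $2$. Hence $\hat\G$ contains $\SL(L_p)$ for all $p\nmid2N$. It contains $K_p$ for the other primes, and \eqref{eq:local} gives $i\leq J(n_0)$.

b) The surface $Y_G$ dominates $\G\backslash\HH$, which gives the first claim. Suppose $-1\notin\G$. We use Shioda's theorem \cite[Theorem 6.1]{Sh}: for a finite index subgroup of $\SL_2(\ZZ)$ not containing $-1$, the map $f\mapsto f(\tau)\,d\tau\wedge dz$ identifies the cusp forms of weight $3$ with the holomorphic $2$-forms on its elliptic modular surface.

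A nonzero cusp form of weight $3$ for $\G$ would give a holomorphic $2$-form $\omega$ on $\Xi_1(n)$ whose lift to $\UU$ is $G$-invariant. The trace of $\omega$ on a smooth projective model of $Y_G$ would be holomorphic, and nonzero since it pulls back to $[G:G_n]\,\omega$. This is impossible on a rational surface. So the elliptic modular surface of $\G\subset\SL(L)$ has $p_g=0$. Its base is $\PP^1$ and its $j$-map is not constant, so its irregularity is $0$ and its Euler number is $12$. The degree $i/2$ of the $j$-map is at most the Euler number.
\end{proof}

\subsection{The lower bound}

By Theorem~\ref{thm:modular} and \eqref{eq:deg}, the lower bound in Theorem~\ref{thm:B} is the following statement.

\begin{prop}
If $Y_G$ is rational, then $i\leq d\,r(n)$.
\end{prop}

\begin{proof}
Suppose first that $r(n)<24$. Then $n=n_1n_2$, with $n_1\leq4$ and $n_2$ prime to $2\cdot3\cdot5\cdot7\cdot13$, and $r(n)=J(n_1)$. If $11\nmid N$, Theorem~\ref{thm:CP}(i) shows that $n_0\mid n_1$, so $i\leq J(n_1)$ by Lemma~\ref{lem:inv}. If $11\mid N$, then $\pm\G$ has level and index $11$. As the index is odd, $\pm\G$ contains an element of order $4$, so $-1\in\G$ and $i=11$. The image of $\G$ in $\SL(L/11L)$ has order $120$. If $d$ were prime to $11$, the matrix $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\in\G$ would have order $11$ in that image. Hence $d\geq11=i$.

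Suppose now that $r(n)\geq24$. We may assume $i>24d$. Then $-1\in\G$ by Lemma~\ref{lem:inv}, and $i\leq72$ by Theorem~\ref{thm:CP}(ii). Hence $d\leq2$.

\emph{The case $d=2$.} The group $\SL_2(\ZZ_2)$ preserves no lattice containing $\ZZ_2^2$ with index $2$, so $n$ is even. Since $i>48$, we have $N\in\{5,25,48\}$. If $5\mid N$, then $10\mid n$. If $N=48$, then $6\mid n_0$, and $n_0\neq6$ because $J(6)=24<i$; so $12$ or $9$ divides $n$. In all cases $r(n)\geq36\geq i/2$.

\emph{The case $d=1$.} Here $L=\ZZ^2$, $N\mid n$ and $\G\supset\pm\G_1(N)$. As $i>24$, we have $N\geq3$. Let $R$ be the product of the primes dividing $N$.

We claim that $\G\subset\G_0(R)$. Suppose that $A\in\G$ is not in $\G_0(p)$. Then $e_1,Ae_1$ is a basis of $\ZZ_p^2$. The subgroups $K_p$ and $AK_pA^{-1}$ of $\hat\G$ contain all the elements of $\SL_2(\ZZ_p)$ fixing $e_1$ and $Ae_1$ respectively. These elements generate $\SL_2(\ZZ_p)$, so $p\nmid N$. This proves the claim.

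Thus $X_0(R)$ has genus zero, which means $R\in\{2,3,5,6,7,10,13\}$. Moreover
\[
\prod_{p\mid R}(p+1)\ \text{ divides }\ i,\qquad i\ \text{ divides }\ \tfrac12J(N)=\tfrac12J(R)(N/R)^2 .
\]
The second condition excludes $(N,i)=(5,60)$ and $(48,72)$. So either $24<i\leq48$, or $(N,i)=(25,60)$. The two conditions leave no solution for $R=7$, and otherwise only the following ones:
\[
\begin{array}{c|c|c|c|c|c|c|c}
R&2&3&5&6&6&10&13\\ \hline
i&48&36&30,\,60&36&48&36&28,\,42\\ \hline
\text{a divisor $M$ of $N$}&16&9&25&9&12&10&13
\end{array}
\]
In each column, $i\leq r_M\leq r(n)$.
\end{proof}

\subsection{The bound is attained}

\begin{proof}[End of the proof of Theorem~\ref{thm:B}]
Since the labeling is split, we may assume $b=0$. Then $\tilde\lambda=-2\gamma$ with $\gamma\in\G_0(n)$. Let $M$ be a divisor of $n$ appearing in \eqref{eq:table}. Define $\Delta\subset(\ZZ/M\ZZ)^*$ to be $\{1\}$ for $M\leq6$, to be $\{\pm1\}$ for $M=7,8,9,10,12$, and to be
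\[
\{\pm1,\pm5\},\qquad\{\pm1,\pm7\},\qquad\{\pm1,\pm4,\pm6,\pm9,\pm11\}
\]
for $M=13,16,25$ respectively. Let $\G$ be the group of matrices in $\G_0(M)$ whose diagonal entries lie in $\Delta$ modulo $M$. It has index $J(M)/|\Delta|=r_M$ in $\SL_2(\ZZ)$, and genus zero; for the last three groups, see the tables in \cite{JKS}. It is normalized by $\gamma$, so $G=\G\ltimes\ZZ^2$ satisfies \eqref{eq:G}, with $[G:G_n]=J(n)/r_M$.

It remains to see that $Y_G$ is rational. If $-1\in\G$, then $Y_G$ is fibered over a rational curve with general fiber $E/\pm1\simeq\PP^1$, so it is rational. Otherwise $3\leq M\leq6$, and $Y_G$ is birational to the rational elliptic surface $\Xi_1(M)$.
\end{proof}

\subsection{Finiteness of the plane maps}

\begin{proof}[Proof of Theorem~\ref{thm:A}b)]
Here $\tilde\lambda=-2$. Let $G$ satisfy \eqref{eq:G}, with $Y_G$ rational. If $(A,\eta)\in G$, then $(A,-2\eta)\in G$, so $3\eta\in L$. Thus $G$ has index $9$ in $\G\ltimes\frac13L$. Conjugating by an element of $\GL_2^+(\QQ)$, which commutes with $\tilde\lambda$, we may assume $L=\ZZ^2$. By Theorem~\ref{thm:CP} there are finitely many possibilities for $\pm\G$. A finitely generated group has finitely many subgroups of a given index, so there are finitely many possibilities for $G$.

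Now take $n=17$. Lemma~\ref{lem:inv} and Theorem~\ref{thm:CP}(i) give $N=1$. Then $\G$ contains an element of order $4$, hence $-1$, and $\G=\SL(L)$. Pick $(-1,\eta_0)\in G$ and conjugate by the translation by $\eta_0$. As $3\eta_0\in L$, this changes $\tilde\lambda$ only by a translation in $L$, and the new group $G$ contains $(-1,0)$. For $(A,\eta)\in G$ we now have $2\eta\in L$ as well as $3\eta\in L$. So $G=\SL_2(\ZZ)\ltimes\ZZ^2$. The surface $Y_G$ is the moduli space of pairs $(E,q)$, and $\pi_0$ conjugates its self-map to $F_0$.
\end{proof}

\section{The double covers}\label{sec:double}

\subsection{Existence and uniqueness}

If $\delta(n)\leq2$, then $0.6\,n^2<J(n)\leq120$, so $n\leq14$. The values listed in the introduction show that $n\in\{7,8,9,10,12\}$, and that $\delta(n)=2$ for these $n$. From now on, $n$ is one of these five integers. For $n=8$ every labeling is split, since $a+2$ is odd. Theorem~\ref{thm:C}a) and the last sentence of Theorem~\ref{thm:C}b) therefore follow from Theorem~\ref{thm:B} and the next proposition.

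\begin{prop}
Let $n\neq8$, and let $\pi$ be a semi-conjugacy of degree $2$ to the plane. Then the labeling is split. For the standard labeling, the involution of $\pi$ is conjugate to $[-1]$ by a translation commuting with $\lambda$.
\end{prop}

\begin{proof}
We have $d\,[\G:\G_1(n)]=2$. Suppose that $-1\notin\G$. Then $J(n)=2i/d\leq48$ by Lemma~\ref{lem:inv}, which forces $n=7$ and $d=1$. The group $\G$ normalizes $\G_1(7)$, so it lies in $\G_0(7)$. But $-1$ is the only element of order $2$ in $(\ZZ/7\ZZ)^*$, a contradiction.

Hence $\G=\pm\G_1(n)$ and $d=1$. The group $G$ is generated by $G_n$ and an element $(-1,\eta)$ normalizing $G_n$. The class of $\eta$ modulo $\ZZ^2$ is fixed by $\G_1(n)$, so it is $ce_1/n$ for some $c$. The involution of $\pi$ is thus $q\mapsto-q+ct$. By \eqref{eq:G} it commutes with $\lambda$, and by \eqref{eq:lambda} this means $6b=(a+2)c$. Since $\gcd(a+2,n)$ is odd, the labeling is split. For the standard labeling we get $3c=0$, and the translation by $ct$ has the required properties.
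\end{proof}

\subsection{Construction of the plane models}\label{subsec:models}

We now take the standard labeling. Recall from \cite{DR,Sh} that the singular fibers of $\Xi_1(n)\to X_1(n)\simeq\PP^1$ are of type $I_m$, and that $t$ generates their groups of components. The Euler number is $\sum m=12\chi$. The following table lists the fibers, and assigns to each of them an integer $k\leq m/3$.
\[
\begin{array}{c|c|l|l|c}
n&\chi&m&k&\sum k\\ \hline
7&2&7,7,7,1,1,1&2,2,1,0,0,0&5\\
8&2&8,8,4,2,1,1&2,2,1,0,0,0&5\\
9&3&9,9,9,3,3,1,1,1&3,3,3,1,1,0,0,0&11\\
10&3&10,10,5,5,2,2,1,1&3,3,1,0,0,0,0,0&7\\
12&4&12,12,6,4,4,3,3,2,1,1&4,4,2,1,1,1,0,0,0,0&13
\end{array}
\]

The quotient of the minimal Weierstrass model by $[-1]$ is the ruled surface $W\simeq\FF_{2\chi}$, with fiber coordinate $x$. Its negative section is $\sigma=\{x=\infty\}$. The map $\lambda$ induces the self-map $F:x\mapsto P/Q$ of $W$ given by the duplication formula. We view $P$ and $Q$ as binary quartic forms. The branch curve is $Q=0$. Up to constants, the discriminant of $Q$ is the discriminant of the elliptic curve, and the resultant of $P$ and $Q$ is its square.

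Near a fiber $I_m$, we choose a local coordinate $s$ on the base such that the family is the Tate curve $y^2+xy=x^3+a_4x+a_6$ with parameter $s^m$; see \cite[Chapter V]{Si}. Then $a_4=O(s^m)$, $a_6=-s^m+O(s^{2m})$, and
\begin{equation}\label{eq:PQ}
P=x^4-2a_4x^2-8a_6x-a_6+a_4^2,\qquad Q=4x^3+x^2+4a_4x+4a_6 .
\end{equation}
Let $W'$ be the ruled surface obtained by taking $x_1=x/s^k$ as fiber coordinate near each singular fiber. This amounts to $k$ elementary transformations in that fiber.

\begin{lem}
The surface $W'$ is isomorphic to $\FF_1$.
\end{lem}

\begin{proof}
It suffices to find a section with self-intersection $\pm1$. An elementary transformation lowers the self-intersection of a section through its center by $1$, and raises that of any other section by $1$. The section $\sigma$ avoids all the centers, so its self-intersection becomes $-2\chi+\sum k$. This is $1$ for $n=7,8,10$.

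For $n=9,12$, consider the image in $W$ of the $3$-torsion section $\frac n3t$. It is disjoint from $\sigma$, so it has self-intersection $2\chi$. If $m\mid\frac n3$, the torsion section meets the identity component of $I_m$. Its coordinate $x$ is then a unit, and it avoids the centers. Otherwise it meets the component $\pm m/3$. Then $x$ vanishes to order $m/3\geq k$, and it passes through all $k$ centers. The self-intersection on $W'$ is $6-9+2=-1$ for $n=9$, and $8-11+2=-1$ for $n=12$.
\end{proof}

Contracting the negative section of $W'$, we obtain a double cover $\pi:\cR_n\dto\PP^2$ with $\pi\circ\lambda=F\circ\pi$. We choose coordinates $(u:v:w)$ in which the ruling is $(u:v)$.

\begin{prop}
In this model, the branch curve has degree $2\chi+2$, and $\deg F=\frac52+3\chi-\frac12\sum k$. These are the degrees stated in Theorem~\ref{thm:C}.
\end{prop}

\begin{proof}
In the coordinate $x_1$, the map $F$ is $P_1/Q_1$, where
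\[
P_1=s^{-3k}P(s^kx_1),\qquad Q_1=s^{-2k}Q(s^kx_1).
\]
By \eqref{eq:PQ} and $3k\leq m$, these forms have holomorphic coefficients, and $s$ does not divide $Q_1$. Their resultant has order $2m+16k-12k-8k=2m-4k$. The discriminant of $Q_1$ has order $m+12k-12k=m$. At the smooth fibers, neither the resultant nor the discriminant vanishes.

Write $F=(uD_1:vD_1:D_2)$, with $D_1,D_2$ coprime forms of degrees $\deg F-1$ and $\deg F$. We view them as binary quartics in $w$. The resultant of two quartics has bidegree $(4,4)$ and weight $16$ in their coefficients, so here it is a form of degree $8\deg F-20$ in $u,v$. Therefore
\[
8\deg F-20=\sum(2m-4k)=24\chi-4\sum k .
\]
Likewise, the equation $B$ of the branch curve, viewed as a binary quartic in $w$, defines on $W'$ the divisor $Q_1=0$. The discriminant of a quartic has degree $6$ and weight $12$, so $6\deg B-12=\sum m=12\chi$.
\end{proof}

\begin{example}
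Let $n=9$. Moving the point $3t$ to $(0,0)$ in the Tate normal form, one gets the equation
\[
y^2+(u^3-3u^2v+v^3)xy+u^3v^3(u-v)^3y=x^3
\]
of $\Xi_1(9)$. Put $f=u^2-uv+v^2$, $h=u^2v$ and $\ell=u+v+w$. Substituting $x=u^3v^3(u-v)^3/(h+fw)$ in the duplication formula gives the sextic map $F=(uD_1:vD_1:D_2)$, where
\begin{align*}
D_1&=fw^2(\ell+w)+hw(2\ell+w)+uvh,\\
D_2&=-fw^2\ell^2-h(u+v)w(2\ell-w)-uvh(u-4w).
\end{align*}
The branch curve is the union of the cubic $h+fw=0$ and the quintic $fw\ell^2+h\ell(\ell-4w)-4uvh=0$.
\end{example}

\subsection{The degrees are optimal}

\begin{lem}
A double plane birational to $\Xi_1(n)$ has a branch curve of degree at least $2\chi+2$.
\end{lem}

\begin{proof}
Let $y^2=B$ be the double plane, with $B$ reduced of degree $2h$. The holomorphic $2$-forms on a smooth model correspond to a space of forms of degree $h-3$ on $\PP^2$. That space has dimension $p_g=\chi-1$. So $h\geq3$, and $h\geq4$ if $\chi\geq3$. If $\chi=h=4$, the canonical map would be the double cover itself. This is impossible, since the canonical map factors through the elliptic fibration.
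\end{proof}

It remains to bound $\deg F$ in an arbitrary plane model, where the ruling need not be a pencil of lines. Fix any birational map $W\dto\PP^2$. We work on smooth projective surfaces obtained by blowing up $W$ and dominating $\PP^2$, and we identify a divisor with its total transforms. Then $F^*$ is defined on divisors and multiplies intersection numbers by $4$. If $H$ is the pull-back of a line, one has $H^2=1$ and $H\cdot F^*H=\deg F$. For a vertical divisor $V$ and $c\in X_1(n)$, we write $V_c$ for the part of $V$ over $c$.

We have $H\sim e\sigma+V$, with $e\geq1$ and $V$ vertical. Let $D$ be the vertical divisor defined by the ideal $(P,Q)$, on a surface where this ideal is invertible. Over a fiber $I_m$, the number $-D_c^2$ is the intersection multiplicity of $P$ and $Q$, which is the order $2m$ of their resultant. Up to a multiple of the fiber, $F^*\sigma\sim4\sigma-D$, and so $F^*H-4H$ is equivalent to the vertical divisor
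\[
Z=-eD+F^*V-4V .
\]
Put $\rho_c=-Z_c^2\geq0$. Since $Z^2=4-8\deg F+16$, we obtain
\begin{equation}\label{eq:sum}
8\deg F-20=\sum_c\rho_c .
\end{equation}

\begin{lem}\label{lem:rho}
If the fiber of $\Xi_1(n)$ over $c$ is of type $I_m$, then $\rho_c\equiv2me^2\bmod4$ and $\rho_c>m/2$.
\end{lem}

\begin{proof}
The integers $(F^*V_c-4V_c)^2$ and $D_c\cdot F^*V_c=(4\sigma-F^*\sigma)\cdot F^*V_c$ are divisible by $4$. Hence $Z_c^2\equiv e^2D_c^2\bmod4$, which is the congruence.

For $r\in I=[0,m/2]$, let $\nu_r$ be the monomial valuation with $\nu_r(s)=1$ and $\nu_r(x)=r$. For a vertical divisor $S$, let $\phi_S(r)$ be the value of $\nu_r$ on a local equation of $S$. After enough blow-ups, the components over $c$ that correspond to valuations $\nu_r$ with $r\in I$ form a chain, with parameters $0=r_0<\dots<r_l=m/2$. If $\mu_j$ is the multiplicity of the $j$-th one in the fiber, then $r_{j+1}-r_j=1/(\mu_j\mu_{j+1})$. If $b_j$ is its coefficient in $S$, then $\phi_S(r_j)=b_j/\mu_j$, and $\phi_S$ is affine on $[r_j,r_{j+1}]$. In particular $\phi_S$ has integer slopes. With the same notation for all the components $C_j$ of the fiber, Zariski's formula reads
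\[
-S_c^2=\sum_{j<j'}\mu_j\mu_{j'}(C_j\cdot C_{j'})\Bigl(\frac{b_j}{\mu_j}-\frac{b_{j'}}{\mu_{j'}}\Bigr)^2 .
\]
Keeping only the terms of the chain, we get
\begin{equation}\label{eq:energy}
-S_c^2\geq\int_I\phi_S'(r)^2\,dr .
\end{equation}

By \eqref{eq:PQ}, the leading term of $Q$ for $\nu_r$ is $x^2$ when $0<r<m/2$. The leading term of $P$ is $x^4$ when $r<m/4$, and $s^m$ when $r>m/4$. It follows that $\phi_D(r)=2r$, and that $\phi_{F^*V}=\phi_V\circ T$, where $T(r)=\min(2r,m-2r)$ is the tent map of $I$. Let $\varepsilon(r)=\pm1$ be the sign of $T'(r)$. Outside a finite set, define
\[
g(r)=\phi_V'(r)+e\Bigl(1-\frac{2r}m\Bigr),\qquad\kappa=2g-\varepsilon\,(g\circ T).
\]
On both halves of $I$, substitution gives
\[
\kappa=e+2\phi_V'-\varepsilon\,(\phi_V'\circ T)=-\tfrac12\phi_Z' .
\]
So $\kappa$ takes integer values, and $\kappa^2\geq|\kappa|\geq2|g|-|g\circ T|$. The map $T$ preserves the Lebesgue measure, and $g(r)\equiv-2er/m$ modulo $\ZZ$. By \eqref{eq:energy},
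\[
\rho_c\geq4\int_I\kappa^2\geq4\int_I|g|\geq4\int_I\mathrm{dist}\Bigl(\frac{2er}m,\ZZ\Bigr)\,dr=\frac m2 .
\]
Suppose that equality holds. Then $|g(r)|=\mathrm{dist}(2er/m,\ZZ)\leq1/2$ almost everywhere. Hence $\kappa\neq0$ almost everywhere on the set where $|g|>1/4$, which has measure $m/4$. This gives $\rho_c\geq m$, a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:C}]
Lemma~\ref{lem:rho} gives the following lower bounds for $\rho_c$:
\[
\begin{array}{c|ccccccccccc}
m&1&2&3&4&5&6&7&8&9&10&12\\ \hline
e\text{ odd}&2&4&2&4&6&4&6&8&6&8&8\\
e\text{ even}&4&4&4&4&4&4&4&8&8&8&8
\end{array}
\]
We sum over the fibers listed in Subsection~\ref{subsec:models}. For either parity of $e$, the sum is at least $24,28,28,40,40$ for $n=7,8,9,10,12$ respectively. By \eqref{eq:sum}, $\deg F\geq6$ for $n=7,8,9$, and $\deg F\geq8$ for $n=10,12$.
\end{proof}

\begin{rem}
Two questions are not settled here. For a labeling which is not split, Theorem~\ref{thm:modular} describes all the semi-conjugacies, but we give only a lower bound for their smallest degree. Also, among double covers, we minimized $\deg F$ only for the standard labeling and the quotient by $[-1]$. For $n=8$ there is another double cover, onto the rational elliptic surface of $\G_0(8)\cap\G_1(4)$, and we have not determined the smallest degree of its plane models.
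\end{rem}

\begin{thebibliography}{99}

\bibitem{CP} C.~J. Cummins, S. Pauli, \emph{Congruence subgroups of $\mathrm{PSL}(2,\ZZ)$ of genus less than or equal to 24}, Experiment. Math. 12 (2003), 243--255.

\bibitem{DR} P. Deligne, M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, in: Modular functions of one variable II, Lecture Notes in Math. 349, Springer, 1973, 143--316.

\bibitem{FR} C. Favre, J. Rivera-Letelier, \emph{Th\'eorie ergodique des fractions rationnelles sur un corps ultram\'etrique}, Proc. Lond. Math. Soc. 100 (2010), 116--154.

\bibitem{JW} K. Jacobs, P. Williams, \emph{Iteration and the minimal resultant}, arXiv:1608.02155.

\bibitem{JKS} D. Jeon, C.~H. Kim, A. Schweizer, \emph{Bielliptic intermediate modular curves}, arXiv:1709.00510.

\bibitem{KR1} L. K\"uhne, X. Roulleau, \emph{Regular polygons, line operators, and elliptic modular surfaces as realization spaces of matroids}, arXiv:2312.03470.

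\bibitem{KR2} L. K\"uhne, X. Roulleau, \emph{Dynamical systems on some elliptic modular surfaces via operators on line arrangements}, Nagoya Math. J. (2025), arXiv:2402.18207.

\bibitem{Mi} J. Milnor, \emph{On Latt\`es maps}, in: Dynamics on the Riemann sphere, Eur. Math. Soc., 2006, 9--43.

\bibitem{NZ} H. Nie, S. Zhao, \emph{Commuting skew products and twisted rational maps}, arXiv:2612.06103.

\bibitem{Pi} R. Pink, \emph{A combination of the conjectures of Mordell--Lang and Andr\'e--Oort}, in: Geometric methods in algebra and number theory, Progr. Math. 235, Birkh\"auser, 2005, 251--282.

\bibitem{Ro} X. Roulleau, \emph{On some operators acting on line arrangements and their dynamics}, Enseign. Math. 72 (2026), 47--84.

\bibitem{Ru} R. Rumely, \emph{The minimal resultant locus}, arXiv:1304.1201.

\bibitem{Sh} T. Shioda, \emph{On elliptic modular surfaces}, J. Math. Soc. Japan 24 (1972), 20--59.

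\bibitem{Si} J.~H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Graduate Texts in Math. 151, Springer, 1994.

\end{thebibliography}

\end{document}
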